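\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Hilbert Series by Deletion and Restriction]{Hilbert Series of Subspace
Arrangements by Deletion and Restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ol}{\overline}

\begin{document}
\begin{abstract}
Derksen found a recursive formula for the Hilbert series of the product
$J=I_1I_2\cdots I_m$ of the ideals of $m$ arbitrary subspaces of a vector space.
We give a short and elementary proof of it. If $x$ is a general linear form in
$I_m$, then $J\cap(x)=xI_1\cdots I_{m-1}$, and the formula follows from this by
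induction. The proof needs no free resolutions, regularity, saturation or
homology. We also apply the method to the Betti numbers of $J$ and to the
Hilbert polynomial of a transversal arrangement.
\end{abstract}
\maketitle

\section{Introduction}
Let $V_1,\dots,V_m$ be subspaces of a finite dimensional vector space $V$, and
let $I_1,\dots,I_m\subseteq K[V]$ be their ideals. Derksen~\cite{D} showed that
the Hilbert series of
$$
J=I_1I_2\cdots I_m
$$
can be computed recursively from the dimensions of the intersections of the
subspaces (Theorem~\ref{thmmain}). His proof has two deep or homological inputs.
One is the theorem of Conca and Herzog~\cite{CH} that $J$ has a linear
resolution, which rests on a primary decomposition, a bound on the saturation
degree and Castelnuovo--Mumford regularity. The other is a complex of product
ideals due to Sidman~\cite{Sidman}. Conca and Tsakiris~\cite{CT1} later obtained
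a different formula, a sum over the points of a polymatroid. They choose general
bases for all the $I_i$ and run an induction over a larger family of ideals,
again using linear resolutions and saturation. For transversal arrangements,
Derksen also found the Hilbert polynomial of $I_1\cap\cdots\cap I_m$. A recent
proof of this, with a generalization, uses another complex (see~\cite{CT2}).

We replace these tools by one short exact sequence (Theorem~\ref{thmseq}). It
relates $J$ to two smaller arrangements, obtained by deleting $V_m$ and by
restricting to a general hyperplane that contains $V_m$. Exactness comes from
comparing orders of vanishing. Derksen's recursion then follows from the
sequence by a three-line identity, equation~(\ref{eqe}). The complete proof
consists of Lemma~\ref{lemorder} and Section~\ref{secproof}, and it quotes no
outside result. The same sequence gives the Betti numbers of $J$
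(Proposition~\ref{propBetti}) and the formula for transversal arrangements
(Theorem~\ref{thmtrans}).

Several ideas come from earlier work. Proposition~\ref{propCH} is
\cite[Lemma~3.2]{CH}, where it is also proved by reducing modulo a linear form
and lifting. The form used there is general among all linear forms. Taking it
inside $I_m$ instead is what makes saturation unnecessary. General forms in the
individual factors appear in~\cite{CT1}. The closest model for
Lemma~\ref{lemdivide} is the colon computation of Burity, Toh\u{a}neanu and Xie
for $a$-fold products of linear forms, in the proof of \cite[Theorem~2.2]{BTX}.
For hyperplane arrangements, deletion--restriction sequences of this shape are
familiar from the theory of power ideals (see~\cite[Proposition~4.4]{AP}). The
contribution of this paper is the proof, in particular the observation that this
one sequence yields both the degree bound and the congruence in Derksen's
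recursion.

\section{Hilbert series and linear ideals}
Let $V$ have dimension $n$ over a field $K$, and let
$R=K[V]=K[x_1,\dots,x_n]$ with its usual grading. For a finitely generated
graded $R$-module $M$ we write
$$
h_M(d)=\dim_KM_d,\qquad \HH(M,t)=\sum_{d}h_M(d)t^d,
$$
and $M[-1]$ is the module with $M[-1]_d=M_{d-1}$. Hilbert series are additive in
short exact sequences. The shift $[-1]$ multiplies a Hilbert series by $t$, and
adjoining a variable divides it by $1-t$. In particular $\HH(R,t)=(1-t)^{-n}$.

An ideal $P$ is {\it linear\/} if it is generated by linear forms. We allow
$P=0$, and we always put $P^0=R$.
\begin{lemma}\label{lemorder}
Let $P$ be a linear ideal, $x$ a nonzero linear form, $g\in R$ and $k\geq0$.
\begin{enumerate}
\item[(a)] If $x\notin P$ and $xg\in P^k$, then $g\in P^k$.
\item[(b)] If $x\in P$ and $xg\in P^{k+1}$, then $g\in P^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
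Choose coordinates such that $P=(x_1,\dots,x_c)$ and $x$ is one of the $n$
variables. A polynomial lies in $P^k$ exactly when each of its monomials has
degree at least $k$ in $x_1,\dots,x_c$. Multiplication by $x$ raises this degree
by $0$ in (a) and by $1$ in (b).
\end{proof}

\section{Subspace arrangements}
Let $V_1,\dots,V_m$ be any subspaces of $V$. Repetitions, inclusions and
$V_i=V$ are allowed. Let $I_i$ be the ideal generated by the linear forms that
vanish on $V_i$. Put $[m]=\{1,\dots,m\}$, and for $S\subseteq[m]$ define
$$
J_S=\prod_{i\in S}I_i,\qquad P_S=\sum_{i\in S}I_i,\qquad
c_S=n-\dim\bigcap_{i\in S}V_i.
$$
So $J_\emptyset=R$, $P_\emptyset=0$ and $c_\emptyset=0$. The number $c_S$ is the
dimension of the space of linear forms in $P_S$. We write $J=J_{[m]}$,
$I=I_1\cap\cdots\cap I_m$ and $c_i=c_{\{i\}}$. Clearly
\begin{equation}\label{eqeasy}
J\subseteq J_S\subseteq P_S^{|S|}\quad\mbox{for all }S\subseteq[m].
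\end{equation}
Extending the field changes neither the numbers $c_S$ nor the Hilbert series and
Betti numbers of these ideals. So we lose nothing by assuming from now on that
$K$ is infinite.

\begin{definition}
Suppose that $I_m\neq0$. A linear form $x\in I_m$ is {\it general\/} if, for all
$S\subseteq[m]$,
$$
x\in P_S\quad\Longrightarrow\quad I_m\subseteq P_S.
$$
\end{definition}
General forms exist, because a vector space over an infinite field is not a
finite union of proper subspaces. They are nonzero (take $S=\emptyset$), and they
remain general if some of $V_1,\dots,V_{m-1}$ are omitted.

The {\it restriction\/} to $x=0$ is the arrangement of the $m$ subspaces
$V_i\cap\ker x$ in the $(n-1)$-dimensional space $\ker x$. Everything that
belongs to the restriction is marked with a bar. Thus $\ol R=R/(x)$, the ideals
$\ol I_i,\ol J_S,\ol P_S$ are the images of $I_i,J_S,P_S$ in $\ol R$, and
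\begin{equation}\label{eqcodim}
\ol c_S=\begin{cases}c_S-1&\mbox{if $x\in P_S$,}\\
c_S&\mbox{otherwise.}\end{cases}
\end{equation}

\section{Main results}
Following \cite{D}, put $p_\emptyset(t)=1$, and for nonempty $S\subseteq[m]$ let
$p_S(t)\in\Z[t]$ be given by
\begin{equation}\label{eqdef}
\deg p_S(t)<c_S,\qquad
\sum_{X\subseteq S}(-t)^{|X|}p_X(t)\equiv0\bmod(1-t)^{c_S}.
\end{equation}
The zero polynomial has degree $-\infty$. Since $t$ is invertible modulo
$(1-t)^{c_S}$, these conditions determine $p_S$ from the $p_X$ with
$X\subsetneq S$. Write $p=p_{[m]}$.
\begin{theorem}[{\cite[Theorem~4.1]{D}}]\label{thmmain}
For every subspace arrangement over any field,
$$
\HH(J,t)=\frac{t^mp(t)}{(1-t)^n}.
$$
In particular, $n$ and the numbers $c_S$ determine $\HH(J,t)$.
\end{theorem}
We will deduce this from the following statement.
\begin{theorem}\label{thmseq}
If $x\in I_m$ is a general linear form, then the sequence
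$$
0\to J_{[m-1]}[-1]\xrightarrow{\ x\ }J\to\ol J\to0
$$
is exact.
\end{theorem}
Both theorems are proved in Section~\ref{secproof}.
\begin{corollary}\label{correc}
If $x\in I_m$ is general, then $p(t)=p_{[m-1]}(t)+(1-t)\ol p(t)$.
\end{corollary}
\begin{proof}
Take Hilbert series in Theorem~\ref{thmseq} and apply Theorem~\ref{thmmain}.
\end{proof}
The next two results are not needed for Theorem~\ref{thmmain}. We prove them in
Section~\ref{secappl}.
\begin{proposition}[\cite{CH,D}]\label{propBetti}
The space $\Tor^R_i(J,K)$ is concentrated in degree $m+i$. Its dimension, the
Betti number $\beta_i$, is given by $p(t)=\sum_i(-1)^i\beta_it^i$.
\end{proposition}
\begin{definition}
An arrangement is {\it transversal\/} if
$c_S=\min(n,\sum_{i\in S}c_i)$ for every $S\subseteq[m]$.
\end{definition}
\begin{theorem}[{\cite[\S4]{D}}]\label{thmtrans}
For a transversal arrangement, $I$ and $J$ agree in all degrees $d\geq m$, and
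both $\HH(I,t)$ and $\HH(J,t)$ differ by a polynomial from
$$
\frac{\prod_{i=1}^m\big(1-(1-t)^{c_i}\big)}{(1-t)^n}.
$$
\end{theorem}
\begin{corollary}
For a transversal arrangement and $d\geq m\geq1$ we have
$$
h_I(d)=h_J(d)=\sum_{S:\,c_S<n}(-1)^{|S|}\binom{d+n-1-c_S}{n-1-c_S}.
$$
\end{corollary}
\begin{proof}
Expanding the product in Theorem~\ref{thmtrans} shows that
$$
\HH(J,t)-\sum_{S:\,c_S<n}(-1)^{|S|}(1-t)^{c_S-n}
$$
is a polynomial. Its degree is less than $m$, by Theorem~\ref{thmmain} and
$\deg p<n$. So its coefficient of $t^d$ is zero.
\end{proof}

\section{Examples}
\begin{example}
The coordinate axes in $K^3$ have ideals $I_1=(x_2,x_3)$, $I_2=(x_1,x_3)$ and
$I_3=(x_1,x_2)$. The form $x=x_1-x_2\in I_3$ is general. In $\ol R=K[x_1,x_3]$ we
have $\ol J=x_1(x_1,x_3)^2$, so $\ol p(t)=3-2t$. From (\ref{eqdef}) we get
$p_{\{i\}}(t)=2-t$ and $p_{\{i,j\}}(t)=(2-t)^2$. Corollary~\ref{correc} gives
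$$
p(t)=(2-t)^2+(1-t)(3-2t)=7-9t+3t^2.
$$
This agrees with (\ref{eqdef}), because
$$
1-3t(2-t)+3t^2(2-t)^2-t^3p(t)=(1-t)^3(1-3t+3t^2).
$$
\end{example}
\begin{example}
Theorem~\ref{thmseq} can fail if $x$ is not general. Take $I_1=(x_1)$,
$I_2=(x_1,x_2)$ and $x=x_1$. Then $x_1x_2$ lies in $J\cap(x)$ but not in
$xI_1=(x_1^2)$.
\end{example}

\section{Deletion and restriction of product ideals}\label{secproof}
\begin{lemma}\label{lemdivide}
Let $x\in I_m$ be general. If $xg\in P_S^{|S|}$ for all $S\subseteq[m]$, then
$g\in P_S^{|S|}$ for all $S\subseteq[m-1]$.
\end{lemma}
\begin{proof}
Let $S\subseteq[m-1]$. If $x\notin P_S$, apply Lemma~\ref{lemorder}(a). If
$x\in P_S$, then $P_S=P_{S\cup\{m\}}$ because $x$ is general. So
$xg\in P_S^{|S|+1}$, and Lemma~\ref{lemorder}(b) applies.
\end{proof}

\begin{proposition}[{\cite[Lemma~3.2]{CH}}]\label{propCH}
If $f\in P_S^{|S|}$ for all $S\subseteq[m]$, then $f\in J$.
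\end{proposition}
\begin{proof}
We use induction on $n+m$. If $m=0$ then $J=R$, and if $I_m=0$ then
$f\in P_{\{m\}}=0$. Otherwise choose a general $x\in I_m$. The image of $f$ in
$\ol R$ lies in every $\ol P_S^{\,|S|}$, so it lies in $\ol J$ by induction. Hence
$f=u+xg$ with $u\in J$. By (\ref{eqeasy}), $xg=f-u$ lies in every $P_S^{|S|}$.
Lemma~\ref{lemdivide} and induction give $g\in J_{[m-1]}$. Therefore $xg\in J$
and $f\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmseq}]
The surjection $J\to\ol J$ has kernel $J\cap(x)$, which contains $xJ_{[m-1]}$.
Conversely, if $xg\in J$, then $g\in J_{[m-1]}$ by (\ref{eqeasy}),
Lemma~\ref{lemdivide} and Proposition~\ref{propCH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Define power series $q_S$ and $e_S$ by
$$
\HH(J_S,t)=\frac{t^{|S|}q_S}{(1-t)^n},\qquad
e_S=\sum_{X\subseteq S}(-t)^{|X|}q_X.
$$
Then $q_\emptyset=1$. The conditions (\ref{eqdef}) determine the $p_S$, so we
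will have $q_S=p_S$ once we show that
\begin{enumerate}
\item[(A)] $q_S$ is a polynomial of degree less than $c_S$ if $S\neq\emptyset$;
\item[(B)] $e_S$ is a polynomial divisible by $(1-t)^{c_S}$.
\end{enumerate}
We prove this for all arrangements by induction on $n+|S|$. The case
$S=\emptyset$ is clear. Otherwise we omit the subspaces not indexed by $S$, and
assume that $S=[m]$ with $m\geq1$. Put $T=[m-1]$.

If $I_m=0$, then $q_X=0$ whenever $m\in X$. So $q_S=0$, $e_S=e_T$ and $c_S=c_T$,
and we are done by induction.

Suppose that $I_m\neq0$, and choose a general $x\in I_m$. Then $c_S\geq1$ and
$\ol c_S=c_S-1$. For $X\subseteq T$, apply Theorem~\ref{thmseq} to the subspaces
indexed by $X\cup\{m\}$. It gives
$\HH(J_{X\cup\{m\}},t)=t\HH(J_X,t)+\HH(\ol J_{X\cup\{m\}},t)$, that is,
\begin{equation}\label{eqq}
q_{X\cup\{m\}}=q_X+(1-t)\ol q_{X\cup\{m\}}.
\end{equation}
Take $X=T$. By induction, $\ol q_S$ is a polynomial of degree less than $c_S-1$,
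and $q_T$ is either $1$ or a polynomial of degree less than $c_T\leq c_S$. This
proves~(A).

For (B), we pair $X$ with $X\cup\{m\}$ and use (\ref{eqq}):
\begin{equation}\label{eqe}
\begin{aligned}
e_S&=\sum_{X\subseteq T}(-t)^{|X|}\big(q_X-tq_{X\cup\{m\}}\big)\\
&=(1-t)\sum_{X\subseteq T}(-t)^{|X|}\big(q_X-t\ol q_{X\cup\{m\}}\big)\\
&=(1-t)\big(e_T+\ol e_S-\ol e_T\big).
\end{aligned}
\end{equation}
By induction the last three terms are polynomials, and $(1-t)^{c_S-1}$ divides
$\ol e_S$. It remains to see that it divides $e_T-\ol e_T$.

\noindent{\bf Case 1:} $x\in P_T$. Then $P_T=P_S$, so $c_T=c_S$ and
$\ol c_T=c_S-1$. By induction $(1-t)^{c_S-1}$ divides both $e_T$ and $\ol e_T$.

\noindent{\bf Case 2:} $x\notin P_T$. Choose coordinates $x_1,\dots,x_{n-1},x$
such that the linear forms in $P_T$ do not involve $x$. For $X\subseteq T$, the
ideal $J_X$ is then obtained from $\ol J_X\subseteq K[x_1,\dots,x_{n-1}]$ by
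adjoining the variable $x$. So $q_X=\ol q_X$, and $e_T-\ol e_T=0$.
\end{proof}

\section{Application to Betti numbers and transversal arrangements}
\label{secappl}
\begin{proof}[Proof of Proposition~\ref{propBetti}]
We prove the first statement by induction on $n+m$. It is clear if $m=0$ or
$I_m=0$. Otherwise choose a general $x\in I_m$ and write $R=\ol R[x]$. By
induction, the minimal free resolutions of $J_{[m-1]}[-1]$ over $R$ and of
$\ol J$ over $\ol R$ have their $i$-th terms generated in degree $m+i$. The tensor
product over $K$ of the second one with the complex
$K[x][-1]\xrightarrow{x}K[x]$ is a free resolution of $\ol J$ over $R$ with the
same property. The first statement now follows from the long exact $\Tor$
sequence of Theorem~\ref{thmseq}. Hence
$(1-t)^n\HH(J,t)=\sum_i(-1)^i\beta_it^{m+i}$, and Theorem~\ref{thmmain} gives the
second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtrans}]
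That $I$ and $J$ agree in degrees $d\geq m$ follows as in
\cite[Proposition~3.4]{CH}. Let $f\in I$ be homogeneous of degree $d\geq m$, and
let $S\subseteq[m]$. If $c_S=n$, then $P_S=(x_1,\dots,x_n)$ and
$f\in P_S^{|S|}$. If $c_S<n$, then $c_S=\sum_{i\in S}c_i$, so in suitable
coordinates the ideals $I_i$, $i\in S$, are generated by disjoint sets of
variables. Every monomial of $f$ contains a variable from each set, and again
$f\in P_S^{|S|}$. So $f\in J$ by Proposition~\ref{propCH}.

Put $s=1-t$. It remains to prove the following claim for $a_i=c_i$. If
$a_1,\dots,a_m$ are nonnegative integers with $c_S=\min(n,\sum_{i\in S}a_i)$ for
all $S$, then
$$
t^mp(t)\equiv\prod_{i=1}^m(1-s^{a_i})\bmod s^n.
$$
We use induction on $n+m$. The claim is trivial if $n=0$ or $m=0$, and both sides
vanish if $a_m=0$. Otherwise $I_m\neq0$, and we choose a general $x\in I_m$.
Then (\ref{eqcodim}) says that $\ol c_S=\min(c_S,c_{S\cup\{m\}}-1)$. So the
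restriction satisfies the hypothesis of the claim with $n-1$ and
$a_1,\dots,a_{m-1},a_m-1$. Corollary~\ref{correc} and induction give
\begin{align*}
t^mp(t)&=t\cdot t^{m-1}p_{[m-1]}(t)+s\cdot t^m\ol p(t)\\
&\equiv\big(t+s(1-s^{a_m-1})\big)\prod_{i=1}^{m-1}(1-s^{a_i})
=\prod_{i=1}^m(1-s^{a_i})\bmod s^n.\qedhere
\end{align*}
\end{proof}

\end{document}
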